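\documentclass[11pt]{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm,geometry,cite,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\av}[1]{\langle #1 \rangle}
\DeclareMathOperator{\sgn}{sgn}

\title{A direct proof of the onset of non-trivial minimizers for the
  three-dimensional Ohta-Kawasaki energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  This paper gives a short, self-contained proof of the theorem of
  Kn\"upfer, Muratov and Novaga on the transition to non-trivial
  minimizers for the diffuse interface Ohta-Kawasaki energy on a
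  three-dimensional torus. The threshold, the limit of the minimal
  energy and the uniform distribution of the minority phase all follow
  from one lower bound with two non-negative remainders, matched by a
  periodic test function. The proof uses no regularity theory for
  minimizers, no $\Gamma$-convergence result and no information on the
  optimal droplets of Gamow's liquid drop model. It also shows that
  the energy per unit volume converges uniformly for tori of
  sidelength at least one.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

The Ohta-Kawasaki energy \cite{ohta86} describes microphase separation
in diblock copolymer melts. It is also a basic model for patterns
produced by surface tension competing with Coulomb repulsion (see
\cite{cmt17} for an overview). On the flat three-dimensional torus
$\TT_\ell$ of sidelength $\ell>0$ it reads
\begin{align}
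  \label{energy}
  \E_\eps(u) := \int_{\TT_\ell} \left( \frac{\eps^2}{2} |\nabla u|^2
  + W(u) + \frac12 (u-\bar u_\eps)(-\Delta)^{-1}(u-\bar u_\eps)
  \right) dx,
\end{align}
where $W(u):=\frac14(1-u^2)^2$, the small parameter $\eps>0$ sets the
width of the interfaces, and $u$ ranges over
\begin{align}
  \A_\eps := \left\{ u\in H^1(\TT_\ell) \ : \
  \frac{1}{\ell^3}\int_{\TT_\ell} u\,dx = \bar u_\eps \right\}.
\end{align}

As $\bar u_\eps$ increases from $-1$, the constant state eventually
loses to configurations containing small droplets of the phase
$u\simeq +1$. In two dimensions this transition was analyzed by
Muratov \cite{m10} and by Goldman, Muratov and Serfaty \cite{gms13}.
In three dimensions, Choksi and Peletier \cite{cp11} treated a regime
with finitely many droplets. Kn\"upfer, Muratov and Novaga
\cite{kmn20} then located the transition in the scaling
\begin{align}
  \label{ubar}
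  \bar u_\eps := -1+\lambda\eps^{2/3}, \qquad \lambda>0,
\end{align}
which we adopt throughout. Our purpose is to give a simple proof of
their main result, \cite[Theorem 1.1]{kmn20}.

\begin{theorem}
  \label{t:main}
  There is a universal constant $\lambda_c>0$ with the following
  property. Fix $\ell>0$ and $\lambda>0$, let $u_\eps$ minimize
  $\E_\eps$ over $\A_\eps$, and set
  $d\mu_\eps := \frac12\eps^{-2/3}(1+\sgn u_\eps)\,dx$. Then, as
  $\eps\to0$:
  \begin{enumerate}[(i)]
  \item If $\lambda\le\lambda_c$, then $\mu_\eps\rightharpoonup0$ in
    $\mathcal M(\TT_\ell)$.
  \item If $\lambda>\lambda_c$, then
    $\mu_\eps\rightharpoonup\frac12(\lambda-\lambda_c)\,dx$ in
    $\mathcal M(\TT_\ell)$.
  \item $\eps^{-4/3}\E_\eps(u_\eps)$ converges to $\lambda^2\ell^3$ if
    $\lambda\le\lambda_c$, and to
    $\lambda_c(2\lambda-\lambda_c)\ell^3$ if $\lambda>\lambda_c$.
  \end{enumerate}
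\end{theorem}

In the arXiv version of \cite{kmn20}, the limit in (iii) is written as
the minimum of the two expressions. This is a misprint: that minimum
always equals the second expression, which is negative for
$\lambda<\lambda_c/2$. The formula above is the one derived in
\cite[Proposition 2.4]{kmn20}. Our proof shows in addition that
$\ell^{-3}\eps^{-4/3}\E_\eps(u_\eps)$ and
$\ell^{-3}\mu_\eps(\TT_\ell)$ converge uniformly in $\ell\ge1$.

As in \cite{kmn20}, the threshold is determined by the least energy
per unit volume $f^*$ of Gamow's liquid drop model \cite{gamow30},
defined in \eqref{fstar} below.

\begin{theorem}
  \label{t:lamc}
  The constant in Theorem \ref{t:main} is $\lambda_c=18^{-1/3}f^*$,
  and
  \begin{align}
    \label{lamcbounds}
    \frac{1}{\sqrt[3]{2}} \le \lambda_c \le \frac{3}{2\sqrt[3]{5}}.
  \end{align}
\end{theorem}

This contains \cite[Theorem 1.2]{kmn20}, where the lower bound is
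smaller by a factor of $3/4$ and is deduced from \cite{fl15,fkn16}.
Chodosh and Gianocca \cite{cg26} have recently shown that $f^*$ is
attained by a ball, so the upper bound in \eqref{lamcbounds} is in
fact an equality. We do not use their result.

The proof of Theorem \ref{t:main} in \cite{kmn20} has three stages.
First, the $\Gamma$-convergence analysis of \cite{kmn16} is adapted to
a sharp interface energy with screening. Next, that energy is compared
with $\E_\eps$ by means of \cite[Section 4]{m10}, which requires
$L^\infty$ bounds on $u$ and on its potential. Finally, the
$\Gamma$-limit is transferred to $\E_\eps$ following \cite{gms13}, and
then minimized.

We instead estimate $\E_\eps$ directly, guided by the following
heuristic. Measure energy per unit volume in units of $\eps^{4/3}$.
Droplets with volume fraction $m\eps^{2/3}$ cost $4\lambda_c m$, and
shifting the background to $-1+w\eps^{2/3}$ costs $w^2$. The mass
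constraint reads $2m+w=\lambda$. Minimizing $4\lambda_c m+w^2$ over
$m\ge0$ gives $w=\min\{\lambda,\lambda_c\}$, and with it all the
values in Theorem \ref{t:main}.

The obstacle to making this rigorous is that the droplets and the
background carry comparable charges, which are coupled by the Coulomb
term. We decouple them by bounding $(-\Delta)^{-1}$ from below by
$(-\Delta+\omega^2)^{-1}$, with an artificial parameter
$1\ll\omega\ll\eps^{-1/3}$. The droplets have size $\eps^{1/3}$, so
their self-energy barely changes. The background, on the other hand,
drops out, and to see this one needs only the $L^2$ bound supplied by
$W$. The part of the Coulomb energy discarded in this step then forces
the droplets to be uniformly distributed.

Several ingredients are taken from earlier work. The closest is the
paper of Emmert, Frank and K\"onig \cite{efk20}, who treat the dilute
\emph{sharp} interface problem with a fixed background by passing to a
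Yukawa kernel and averaging over shifted grids. Lemma \ref{l:yukawa}
is a variant of their localization, with balls in place of cubes (see
also \cite[Lemma 7]{fls25}; such averaging goes back to
\cite{cly88,gs95}). The choice of a level set and the transition
profile come from the Modica-Mortola argument \cite{modica87}, which
is also used in \cite{m10,cp11}. The role of the background shift was
identified in \cite{m10,gms13}, and droplet arrays serve as test
configurations in \cite{kmn16,efk20}. What we add is Proposition
\ref{p:lower}, which applies the Yukawa bound to the diffuse energy
itself and so removes the need for the three stages above. We do not
reprove the $\Gamma$-convergence and droplet structure theorems of
\cite{kmn20}.

The paper is organized as follows. Sec.~\ref{sec:setting} fixes the
notation and bounds $f^*$. Sec.~\ref{sec:sharp} contains the one
inequality for sets on the torus that we need. In
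Sec.~\ref{sec:diffuse} we prove the lower and upper bounds for
$\E_\eps$ and deduce the two theorems.

\section{Setting}
\label{sec:setting}

We write $P(F)$ for the perimeter of a set $F$ and $\chi_F$ for its
characteristic function. Besides the lower semicontinuity of the total
variation under $L^1$ convergence, we use two textbook facts
\cite{afp00,maggi12}. The first is the coarea formula
$\int a(u)|\nabla u|\,dx=\int_\R a(s)P(\{u>s\})\,ds$, for
$u\in H^1(\TT_\ell)$ and Borel $a\ge0$, together with its version for
Lipschitz functions on $\R^3$. The second is that for every
$F\subset\R^3$ of finite volume and perimeter there are bounded smooth
open sets $F_j$ with $|F_j\triangle F|\to0$ and $P(F_j)\to P(F)$.

\subsection{The diffuse interface energy}

Functions on $\TT_\ell$ are identified with periodic functions on
$\R^3$. We set
\begin{align*}
  \av{g}:=\frac1{\ell^3}\int_{\TT_\ell}g\,dx, \qquad
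  \|g\|:=\av{g^2}^{1/2}, \qquad
  \hat g(k):=\av{g\,e^{-ik\cdot x}}
  \quad\text{for } k\in\tfrac{2\pi}{\ell}\mathbb Z^3 .
\end{align*}
For $\omega>0$ define the Hilbert norm $[\,\cdot\,]_\omega$ by
\begin{align}
  \label{norm}
  [g]_\omega^2 := \sum_k \frac{|\hat g(k)|^2}{|k|^2+\omega^2}
  = \int_{\R^3}\frac{e^{-\omega|z|}}{4\pi|z|}\,
  \av{g\,g(\cdot-z)}\,dz .
\end{align}
The two expressions agree because $e^{-\omega|z|}/(4\pi|z|)$ has
Fourier transform $(|k|^2+\omega^2)^{-1}$. When $\av g=0$, we define
$[g]_0$ by the same sum with $\omega=0$ and the term $k=0$ omitted.
Clearly
\begin{align}
  \label{compare}
  [g]_\omega\le\omega^{-1}\|g\|, \qquad\text{and}\qquad
  [g]_\omega\le[g]_0 \quad\text{if } \av g=0 .
\end{align}
With $h:=\eps^{2/3}$, the rescaled energy per unit volume is
\begin{align}
  \label{e}
  e_\eps(u):=\frac{\E_\eps(u)}{\eps^{4/3}\ell^3}
  = \frac1{h^2}\Big\langle\frac{\eps^2}2|\nabla u|^2+W(u)\Big\rangle
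  +\frac1{2h^2}[u-\bar u_\eps]_0^2 .
\end{align}
Minimizers exist by the direct method. The constant competitor shows
that, for small $\eps$,
\begin{align}
  \label{trivial}
  \min_{\A_\eps}e_\eps\le e_\eps(\bar u_\eps)
  =\lambda^2\left(1-\tfrac12\lambda h\right)^2\le\lambda^2 .
\end{align}
The surface tension is
$\sigma:=\int_{-1}^1\sqrt{2W(s)}\,ds=2\sqrt2/3$.

\subsection{The whole space energy}

For $F\subset\R^3$ let
\begin{align}
  \label{fstar}
  V(F):=\frac1{8\pi}\int_F\int_F\frac{dx\,dy}{|x-y|}, \qquad
  f^*:=\inf_{0<|F|<\infty}\frac{P(F)+V(F)}{|F|}.
\end{align}
Since $|V(F)-V(F')|\le C(1+|F\cup F'|)\,|F\triangle F'|$, the infimum
may be restricted to bounded smooth open sets. We \emph{define}
\begin{align}
  \label{lamc}
  \lambda_c:=\tfrac14(4\sigma^2)^{1/3}f^*=18^{-1/3}f^* .
\end{align}
Dilating $F$ by the factor $(\eps\sigma/4)^{1/3}$ in \eqref{fstar}
gives, for every $\eps>0$,
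\begin{align}
  \label{drop}
  \inf_{0<|F|<\infty}\frac{\eps\sigma P(F)+4V(F)}{|F|}
  =4\lambda_c\eps^{2/3}.
\end{align}

Theorem \ref{t:main} needs only the positivity of $f^*$, but the same
few lines give explicit bounds. The device of averaging the
translation estimate against a radial kernel also appears in
\cite{reggiani26}, and is close to the slicing argument of
\cite{fkn16}.

\begin{lemma}
  \label{l:fstar}
  We have $9^{1/3}\le f^*\le(243/20)^{1/3}$.
\end{lemma}

\begin{proof}
  For a ball of radius $r$ the quotient in \eqref{fstar} equals
  $3/r+r^2/5$, and $r^3=15/2$ gives the upper bound.

  Now let $F$ be bounded and smooth, with unit normal $\nu$. The
  translation estimate for $BV$ functions gives
  \begin{align*}
    |F|-|F\cap(F+z)| = \frac12\int_{\R^3}|\chi_F(x-z)-\chi_F(x)|\,dx
    \le\frac12\int_{\partial F}|z\cdot\nu|\,d\HH^2 .
  \end{align*}
  Integrate against $K(z):=(2\pi R^2|z|)^{-1}\chi_{\{|z|<R\}}$. Since
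  $\int K\,dz=1$ and $\int|z\cdot\nu|K\,dz=R/3$, we obtain
  $|F|\le\frac R6P(F)+\frac4{R^2}V(F)$. For $R^3=24$ both coefficients
  equal $9^{-1/3}$.
\end{proof}

\section{Sharp interface energy}
\label{sec:sharp}

The next lemma transfers \eqref{drop} to the torus and to the Yukawa
kernel.

\begin{lemma}
  \label{l:yukawa}
  For all $\eps,\omega,\ell>0$ and $\chi\in BV(\TT_\ell;\{0,1\})$,
  \begin{align}
    \eps\sigma\av{|\nabla\chi|}+2[\chi]_\omega^2
    \ge4\big(\lambda_c\eps^{2/3}-\eps\sigma\omega\big)\av\chi .
  \end{align}
\end{lemma}

\begin{proof}
  Let $B\subset\R^3$ be the ball of radius $R:=3/(4\omega)$ about the
  origin, so that $P(B)=4\omega|B|$. For $y\in\TT_\ell$ put
  $F_y:=\{x\in B:\chi(x+y)=1\}$. By \eqref{drop},
  \begin{align}
    \label{dropy}
    \eps\sigma P(F_y)+4V(F_y)\ge4\lambda_c\eps^{2/3}|F_y| .
  \end{align}
  We average each term over $y$. By Fubini's theorem,
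  $\av{|F_y|}=|B|\av\chi$.

  For $0\le\phi\in C_c^\infty(\R^3)$, the product rule shows that the
  total variation of $\phi\,\chi(\cdot+y)$ has average at most
  $\av{|\nabla\chi|}\int\phi\,dx+\av\chi\int|\nabla\phi|\,dx$. Let
  $\phi$ run through mollifications of $\chi_B$, for which
  $\int\phi\,dx=|B|$ and $\int|\nabla\phi|\,dx\le P(B)$. Lower
  semicontinuity and Fatou's lemma then give
  \begin{align*}
    \av{P(F_y)}\le|B|\big(\av{|\nabla\chi|}+4\omega\av\chi\big).
  \end{align*}

  Finally, the overlap of two balls satisfies
  \begin{align*}
    \frac{|B\cap(B+z)|}{|B|}
    =\Big(1+\frac{|z|}{4R}\Big)\Big(1-\frac{|z|}{2R}\Big)_+^2
    \le e^{|z|/(4R)}e^{-|z|/R}=e^{-\omega|z|}.
  \end{align*}
  Hence, by \eqref{norm},
  \begin{align*}
    4\av{V(F_y)}=2\int_{\R^3}\frac{|B\cap(B+z)|}{4\pi|z|}\,
    \av{\chi\,\chi(\cdot-z)}\,dz\le2|B|\,[\chi]_\omega^2 .
  \end{align*}
  Insert these three relations in the average of \eqref{dropy} and
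  divide by $|B|$.
\end{proof}

\section{Diffuse interface energy}
\label{sec:diffuse}

Recall that $h=\eps^{2/3}$, and let
\begin{align}
  \lambda_0:=\min\{\lambda,\lambda_c\}, \qquad
  \delta:=\eps^{1/9}, \qquad \omega:=\delta^{-2}.
\end{align}
Thus $h=\delta^6$ and $\eps\omega=\delta h$. To each $u\in\A_\eps$ we
associate the transition region $A:=\{|u|<1-\delta\}$ and the rescaled
charge, background shift and droplet density
\begin{align}
  \label{gwrho}
  g:=\frac{u-\bar u_\eps}{h}, \qquad
  w:=\frac{u-\sgn u}{h}\,\chi_{\TT_\ell\setminus A}, \qquad
  \rho:=\frac{1+\sgn u}{2h}.
\end{align}
Note that $\av g=0$ and $\lambda+g=(1+u)/h$.

\begin{proposition}[Lower bound]
  \label{p:lower}
  There is a constant $C$, depending only on $\lambda$, such that for
  $\delta\le\frac12$ every $u\in\A_\eps$ with $e_\eps(u)\le\lambda^2$
  satisfies
  \begin{gather}
    \label{lower}
    e_\eps(u)\ge\lambda_0(2\lambda-\lambda_0)+\|w-\lambda_0\|^2
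    +\tfrac12\big([g]_0^2-[g]_\omega^2\big)-C\delta, \\
    \label{density}
    \av{|\lambda+g-w-2\rho|}\le C\delta .
  \end{gather}
\end{proposition}

\begin{proof}
  \emph{Step 1: Decomposition.} Since
  $W(u)=\frac14(1+|u|)^2(1-|u|)^2$, we have
  \begin{align}
    \label{W}
    W(u)\ge\tfrac14\delta^2 \ \text{ in } A, \qquad
    W(u)\ge(1-\delta)h^2w^2 \ \text{ outside } A .
  \end{align}
  The bound $e_\eps(u)\le\lambda^2$ therefore gives
  \begin{align}
    \label{apriori}
    \av{\chi_A}\le Ch^2\delta^{-2}, \qquad \|w\|\le C, \qquad
    [g]_\omega\le[g]_0\le C .
  \end{align}
  Let $\theta:\TT_\ell\to[0,1]$ be any measurable function that equals
  $\frac12(1+\sgn u)$ outside $A$, and define $r$ by
  \begin{align}
    \label{split}
    \lambda+g=2h^{-1}\theta+w+r .
  \end{align}
  Then $r=0$ outside $A$, while $|r|=h^{-1}|1+u-2\theta|\le2h^{-1}$ in
  $A$. Hence
  \begin{align}
    \label{r}
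    \av{|r|}\le Ch\delta^{-2}\le C\delta, \qquad
    \|r\|\le C\delta^{-1}.
  \end{align}
  The choice $\theta=h\rho$ proves \eqref{density}.

  \smallskip
  \emph{Step 2: The local terms.} By the coarea formula,
  \begin{align*}
    \int_A\Big(\frac{\eps^2}2|\nabla u|^2+W(u)\Big)dx
    \ge\eps\int_A\sqrt{2W(u)}\,|\nabla u|\,dx
    =\eps\int_{-1+\delta}^{1-\delta}\sqrt{2W(s)}\,P(\{u>s\})\,ds .
  \end{align*}
  As $W$ decreases in $|s|$ on $[-1,1]$, the weight $\sqrt{2W}$ has
  integral at least $(1-\delta)\sigma$ over this interval. Choose a
  level $|s|<1-\delta$ at which $P(\{u>s\})$ does not exceed its
  weighted mean, and put $\chi:=\chi_{\{u>s\}}$. Using \eqref{W}
  outside $A$, we get
  \begin{align}
    \label{local}
    \Big\langle\frac{\eps^2}2|\nabla u|^2+W(u)\Big\rangle
    \ge(1-\delta)\big(\eps\sigma\av{|\nabla\chi|}+h^2\|w\|^2\big).
  \end{align}
  From now on we use \eqref{split} and \eqref{r} with $\theta=\chi$,
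  which is admissible in Step 1.

  \smallskip
  \emph{Step 3: The non-local term.} By \eqref{compare},
  \eqref{apriori} and \eqref{r},
  \begin{align*}
    [2h^{-1}\chi-g]_\omega=[\lambda-w-r]_\omega
    \le\delta^2\|\lambda-w-r\|\le C\delta .
  \end{align*}
  Since $[g]_\omega\le C$, the triangle inequality yields
  \begin{align}
    \label{nonlocal}
    \tfrac12[g]_\omega^2\ge2h^{-2}[\chi]_\omega^2-C\delta .
  \end{align}

  \smallskip
  \emph{Step 4: Completing the square.} Put $m:=\av\chi/h\ge0$.
  Averaging \eqref{split} gives $2m=\lambda-\av w-\av r$, and in
  particular $m\le C$. We now combine \eqref{e}, \eqref{local},
  \eqref{nonlocal} and Lemma \ref{l:yukawa}, recalling that
  $\eps\omega=\delta h$:
  \begin{align*}
    e_\eps(u)-\tfrac12\big([g]_0^2-[g]_\omega^2\big)
    &\ge(1-\delta)\Big(h^{-2}\big(\eps\sigma\av{|\nabla\chi|}
      +2[\chi]_\omega^2\big)+\|w\|^2\Big)-C\delta \\
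    &\ge(1-\delta)\big(4(\lambda_c-\sigma\delta)m+\|w\|^2\big)
      -C\delta \\
    &\ge4\lambda_0m+\|w\|^2-C\delta \\
    &\ge2\lambda_0\big(\lambda-\av w\big)+\|w\|^2-C\delta .
  \end{align*}
  The last line equals
  $\lambda_0(2\lambda-\lambda_0)+\|w-\lambda_0\|^2-C\delta$, which
  proves \eqref{lower}.
\end{proof}

For the matching upper bound we place nearly optimal droplets on a
cubic lattice.

\begin{proposition}[Upper bound]
  \label{p:upper}
  For all $\lambda>0$ and $\ell_0>0$,
  \begin{align}
    \limsup_{\eps\to0}\,\sup_{\ell\ge\ell_0}\,\min_{\A_\eps}e_\eps
    \le\lambda_0(2\lambda-\lambda_0).
  \end{align}
\end{proposition}

\begin{proof}
  For $\lambda\le\lambda_c$ this is \eqref{trivial}, so let
  $\lambda>\lambda_c$. Fix $\eta>0$. By \eqref{drop} there is a
  bounded smooth open set $F$ with
  \begin{align}
    \label{F}
    \sigma P(F)+4V(F)\le4(1+\eta)\lambda_c|F| .
  \end{align}
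  The error terms below may depend on $\lambda,\eta,F,\ell_0$, but not
  on $\ell\ge\ell_0$.

  \smallskip
  \emph{Step 1: One droplet.} The profile
  $q_0(\tau):=\tanh(\tau/\sqrt2)$ solves $q_0'=\sqrt{2W(q_0)}$, so
  $\int_\R(\frac12|q_0'|^2+W(q_0))\,d\tau=\sigma$. Let $q$ be
  $(1+\eta)q_0$ truncated at $\pm1$. Then $|q|=1$ outside a bounded
  interval $(-T,T)$, and we have $|q'|\le(1+\eta)q_0'$ and
  $W(q)\le W(q_0)$. With $d$ the signed distance to $\partial F$,
  positive in $F$, set
  \begin{align*}
    v(x):=q\big(h^{-1}d(\eps^{-1/3}x)\big), \qquad
    \psi:=\tfrac12(1+v).
  \end{align*}
  Since $\partial F$ is smooth, $\HH^2(\{d=s\})\to P(F)$ as $s\to0$.
  The coarea formula thus gives $|\{|v|<1\}|=O(\eps^{5/3})$ and
  \begin{align}
    \int_{\R^3}\Big(\frac{\eps^2}2|\nabla v|^2+W(v)\Big)dx
    &=\eps^{5/3}\int_{-T}^T\Big(\frac12|q'|^2+W(q)\Big)
      \HH^2(\{d=h\tau\})\,d\tau \notag \\
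    &\le\eps^{5/3}\big((1+\eta)^2\sigma P(F)+o(1)\big).
      \label{oneP}
  \end{align}
  The functions $\psi(\eps^{1/3}\,\cdot)$ are supported in a fixed
  ball and converge boundedly a.e.\ to $\chi_F$. Hence
  \begin{align}
    \label{oneV}
    \int_{\R^3}\psi\,dx=\eps\big(|F|+o(1)\big), \qquad
    \int_{\R^3}\int_{\R^3}\frac{\psi(x)\psi(y)}{8\pi|x-y|}\,dx\,dy
    =\eps^{5/3}\big(V(F)+o(1)\big).
  \end{align}

  \smallskip
  \emph{Step 2: The lattice.} Define $b_0$ by
  $b_0^3=2|F|\eps^{1/3}/(\lambda-\lambda_c)$ and let
  $b:=\ell/\lceil\ell/b_0\rceil$. Then $b/b_0\to1$, so $b$ is of order
  $\eps^{1/9}$ and
  \begin{align}
    \label{b}
    \frac{\eps^{5/3}}{b^3h^2}=\frac{\eps}{b^3h}
    \to\frac{\lambda-\lambda_c}{2|F|}.
  \end{align}
  For small $\eps$ the support of $\psi$ lies in $\{|x|<b/4\}$. Let
  $\tilde v$ be the $b$-periodic extension of $v$ from the cube
  $[-b/2,b/2)^3$. Since $\ell/b$ is an integer, $\tilde v$ is a
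  Lipschitz function on $\TT_\ell$. We take $u:=\tilde v+c\in\A_\eps$,
  where by \eqref{oneV} and \eqref{b}
  \begin{align*}
    c:=\bar u_\eps-\av{\tilde v}
    =\lambda h-\frac2{b^3}\int_{\R^3}\psi\,dx
    =\big(\lambda_c+o(1)\big)h .
  \end{align*}

  \smallskip
  \emph{Step 3: The energy.} As $W''\le2+O(h)$ on $[-1,1+c]$, Taylor's
  formula gives $W(u)\le W(\tilde v)+cW'(\tilde v)+(1+O(h))c^2$. The
  bounded function $W'(\tilde v)$ vanishes outside $\{|\tilde v|<1\}$,
  a set of volume fraction $O(\eps^{5/3}b^{-3})=O(h^2)$. Therefore
  \begin{align}
    \label{upW}
    \av{W(u)}\le\av{W(\tilde v)}+\big(\lambda_c^2+o(1)\big)h^2 .
  \end{align}
  Let $G$ be the zero-mean Green's function of $-\Delta$ on $\TT_1$.
  The function $G(x)-1/(4\pi|x|)$ has constant Laplacian in
  $\{|x|<1\}$, so it is bounded on $\{|x|\le\frac12\}$. The Green's
  function of $\TT_b$ therefore satisfies
  $b^{-1}G(x/b)\le1/(4\pi|x|)+C/b$ for $|x|\le b/2$. Now
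  $u-\bar u_\eps$ is $b$-periodic and equals $2\psi$ plus a constant
  on the cube. By \eqref{oneV} and $\eps^2/b=o(\eps^{5/3})$,
  \begin{align}
    \label{upV}
    \frac12[u-\bar u_\eps]_0^2
    =\frac2{b^3}\int_{\R^3}\int_{\R^3}
    \frac1b\,G\Big(\frac{x-y}b\Big)\psi(x)\psi(y)\,dx\,dy
    \le\frac{\eps^{5/3}}{b^3}\big(4V(F)+o(1)\big).
  \end{align}
  Inserting \eqref{oneP}, \eqref{upW} and \eqref{upV} in \eqref{e},
  and using \eqref{b} and \eqref{F}, we arrive at
  \begin{align*}
    e_\eps(u)
    &\le\lambda_c^2+\frac{\lambda-\lambda_c}{2|F|}
      \big((1+\eta)^2\sigma P(F)+4V(F)\big)+o(1) \\
    &\le\lambda_c^2+2(1+\eta)^3\lambda_c(\lambda-\lambda_c)+o(1).
  \end{align*}
  Let $\eps\to0$ and then $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t:main} and \ref{t:lamc}]
  Let $\lambda_c$ be given by \eqref{lamc}. By Lemma \ref{l:fstar} it
  satisfies \eqref{lamcbounds}, and in particular it is positive.

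  Let $u_\eps$ be minimizers, with $g_\eps,w_\eps,\rho_\eps$ as in
  \eqref{gwrho}, so that $d\mu_\eps=\rho_\eps\,dx$. By
  \eqref{trivial}, Proposition \ref{p:lower} applies to $u_\eps$. Both
  remainders in \eqref{lower} are non-negative, so comparison with
  Proposition \ref{p:upper} gives
  \begin{align}
    \label{limits}
    e_\eps(u_\eps)\to\lambda_0(2\lambda-\lambda_0), \qquad
    \|w_\eps-\lambda_0\|\to0, \qquad
    \sum_{k\ne0}\Big(\frac1{|k|^2}-\frac1{|k|^2+\omega^2}\Big)
    |\hat g_\eps(k)|^2\to0 .
  \end{align}
  The first limit is (iii). Since $\omega\to\infty$ and
  $\hat g_\eps(0)=0$, the third shows that $\hat g_\eps(k)\to0$ for
  every $k$. By \eqref{density} and the second limit, each Fourier
  coefficient of $\rho_\eps$ then converges to that of the constant
  $\frac12(\lambda-\lambda_0)$. In particular, the non-negative
  measures $\mu_\eps$ have bounded mass. Trigonometric polynomials are
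  dense in $C(\TT_\ell)$, so
  $\mu_\eps\rightharpoonup\frac12(\lambda-\lambda_0)\,dx$. This is (i)
  and (ii).

  Finally, the estimates in both propositions are uniform in
  $\ell\ge1$. Hence so are the first two limits in \eqref{limits} and,
  by \eqref{density}, the limit
  $\ell^{-3}\mu_\eps(\TT_\ell)\to\frac12(\lambda-\lambda_0)$.
\end{proof}

\end{document}
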